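\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}

\title{The Vortex Condensate at All Couplings and the Genus Expansion of the 2d Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the vortex condensate of the Euclidean $c=1$ string at finite string coupling and arbitrarily large vortex fugacity, throughout the range $1<R<2$ in which a black hole limit exists. The series of Mukherjee and Mukhi for the condensate converges, and its logarithm is fixed by one nonlinear integral equation that can be solved by iteration. A positivity property of this equation leads to a dispersion relation for the free energy, valid down to zero cosmological constant. It follows that the convergent series is the lateral Borel sum of the genus expansion about the black hole, and that all terms of this expansion beyond the torus are positive and grow like $(2g)!$. We also find the genus two free energy in closed form.
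\end{abstract}

\section{Introduction}

The Euclidean $c=1$ string is one of the few string theories whose amplitudes can be computed at every genus \cite{Klebanov}. If the time circle has radius $1<R<2$, a condensate of the unit winding modes $\cT_{\pm R}$ can take over the role of the cosmological constant $\mu$. Kazakov, Kostov and Kutasov \cite{KKK} argued that at $\mu=0$ and $R=\frac32$ this background is the 2d black hole. One therefore wants to know
\begin{equation}
Z=\langle e^{\lambda\cT_R+\bar\lambda\cT_{-R}}\rangle .
\end{equation}
Assuming T-duality, Mukherjee and Mukhi \cite{MM} expressed every Taylor coefficient of $Z$ as a finite sum of products of $\Gamma$-functions, correct to all orders in $1/\mu$. The natural parameter of their series is $\lambda\bar\lambda\mu^{R-2}$, which is infinite for the black hole, and they left open how to extract black hole physics from it.

Other work has followed two routes. The first fixes the genus and sums over vortices. The sphere and torus were obtained in this way in Refs.\cite{Moore,KKK}. Operator string equations for the underlying Toda hierarchy \cite{DMP} were derived in Refs.\cite{Kostov,AKK} and solved in the dispersionless limit. Instanton corrections have been computed semiclassically \cite{AKKu,AMS}, and the sphere and disk were recently recovered from a vertex model \cite{Kostov7}. The second route treats $Z$ as a sum over Young diagrams. Such sums are hypergeometric $\tau$-functions \cite{OS}, whose formal expansions can in many cases be generated by topological recursion \cite{ACEH}. The large diagrams relevant to the black hole were studied in saddle point and counting approximations in Refs.\cite{BP,AFRS}. To our knowledge, neither route has controlled the exact sum at strong vortex coupling or related it to the genus expansion there.

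We will do both. Our first result is that the free energy $\cF$ is determined, at all couplings, by the equation
\begin{equation}
W=\mu+\xi\,K\,e^{K\log W},\qquad \xi=-R^R\lambda\bar\lambda ,
\label{intro}
\end{equation}
where $K$ is convolution in $\mu$ with an explicit positive kernel. Our second and main result is that the genus $g$ free energies are moments of the imaginary part of the exact one:
\begin{equation}
\cF_g(\mu,\xi)=-\frac2\pi\int_0^\infty dy\;y^{2g-3}\;\im\cF(y\mu,y^{2-R}\xi),\qquad g\ge2 .
\end{equation}
This holds for all $\mu,\xi\ge0$ that are not both zero, and so includes the black hole. We prove that $\im\cF$ is negative and bound it exponentially from both sides. Borel summability, the positivity of $\cF_g$ and the $(2g)!$ growth expected of closed strings \cite{Shenker} all follow.

Two of our tools are borrowed. The conversion of functional relations into integral equations is familiar from the thermodynamic Bethe ansatz \cite{Zam}, and the use of a positive discontinuity to control a divergent series goes back to the anharmonic oscillator \cite{LMSW,BW}. What makes them work here is that the right side of \eref{intro} preserves the upper half-plane precisely up to the physical phase of the vortex coupling.

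Section \ref{review} sets up the sum over diagrams and its string equations. Section \ref{inteq} derives and solves the integral equation, and Section \ref{genus} obtains the genus expansion and the dispersion relation. Applications to the black hole and to connected correlators are given in Section \ref{appl}, and we conclude in Section \ref{concl}. Three appendices contain the longer calculations.

\section{The condensate and its string equations}
\label{review}

Throughout the paper
\begin{equation}
1<R<2,\qquad \kappa=R-1,\qquad \rho=1/R .
\end{equation}
The letters $c,C$ stand for positive constants that depend only on $R$, and $a\asymp b$ means $cb\le a\le Cb$. The upper half-plane is $\HH$. As in Ref.\cite{MM}, we assume T-duality and drop leg factors.

\subsection{Sum over Young diagrams}

The T-dual of the formula of Ref.\cite{MM} is
\begin{equation}
\langle(\cT_{-R}\cT_R)^n\rangle=\Bigg|\sum_{\{k_i\}}C(\{k_i\})^2\prod_{j=1}^n
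\frac{\Gamma(\frac12-i\mu R+(k_j-n+\frac12)R)}{\Gamma(\frac12-i\mu R-(j-\frac12)R)}\Bigg| .
\end{equation}
Here $k_1>\dots>k_n\ge0$, and $C(\{k_i\})$ is the coefficient of $\prod z_i^{k_i}$ in $(\sum z_i)^n\prod_{i<j}(z_i-z_j)$. By the Frobenius formula it equals $n!/H_Y$, where $Y$ is the diagram with rows $k_i-n+i$ and $H_Y$ is the product of its hook lengths.

To all orders in $1/\mu$, the modulus only removes a phase $e^{-i\pi Rn/2}$. We remove this phase directly, which preserves analyticity. This is the nonperturbative definition that comes from the $\Gamma$-function reflection coefficient of Refs.\cite{AKK,AMS}. With
\begin{equation}
s=-i\mu,\qquad x=e^{-i\pi(1-\kappa)/2}\,\xi,\qquad G(s)=R^{-Rs}\,\Gamma(\tfrac12+Rs),
\end{equation}
the condensate becomes
\begin{equation}
Z=\sum_Y\frac{x^{|Y|}}{H_Y^2}\prod_{(i,j)\in Y}\frac{G(s+j-i+\frac12)}{G(s+j-i-\frac12)} .
\label{Z}
\end{equation}
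The black hole limit of Ref.\cite{KKK} exists for the sign $\xi>0$.

This series converges for all $\xi$. To see it, let $(p_i|q_i)$ be the Frobenius coordinates of $Y$. The product over boxes telescopes to $\prod_iG(s+p_i+\frac12)/G(s-q_i-\frac12)$. Moreover $H_Y^{-1}=\det[(p_i+q_j+1)^{-1}]/\prod_ip_i!\,q_i!$, and the Cauchy determinant lies between 0 and 1. The sum of absolute values is therefore at most
\begin{equation}
\prod_{p\ge0}\Big(1+\frac{|x|^{p+\frac12}\,|G(s+p+\frac12)|}{p!^2}\Big)\Big(1+\frac{|x|^{p+\frac12}}{p!^2\,|G(s-p-\frac12)|}\Big).
\end{equation}
By Stirling's formula and the reflection formula, $|G(s+p+\frac12)|$ and $|G(s-p-\frac12)|^{-1}$ are bounded by $p!^R$ times an exponential in $p$. Since $R<2$, $Z$ is entire in $\xi$ and holomorphic for $\im\mu>-\frac12(1+\rho)$, where the numerators have no poles.

\subsection{String equations}

Write $\Delta_a\phi(s)=\phi(s+\frac a2)-\phi(s-\frac a2)$, and define the following power series in $x$:
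\begin{equation}
h=G(s)\frac{Z(s+\frac12)}{Z(s-\frac12)},\qquad w=e^{\Delta_\rho\log h},\qquad v=e^{\Delta_{1-\rho}\log h},\qquad f=\del_x\log Z .
\label{defs}
\end{equation}
They obey
\begin{equation}
v=\Delta_\rho f,\qquad w=s+x\,\Delta_{1-\rho}f,
\label{string}
\end{equation}
together with the Toda equation
\begin{equation}
\del_x(xf)=\frac{h(s+\frac12)}{h(s-\frac12)}=w\big(s+\tfrac{1-\rho}2\big)\,v\big(s-\tfrac\rho2\big).
\label{toda}
\end{equation}
The relations (\ref{string}) are components of Kostov's operator string equation \cite{Kostov}. We need them as exact identities for the sum (\ref{Z}), and derive them in that form in Appendix \ref{appA}.

\section{An integral equation for the condensate}
\label{inteq}

\subsection{The result}

Introduce the convolutions
\begin{align}
K\phi(\mu)&=\int_{-\infty}^\infty dy\,k(y)\,\phi(\mu+y),&k(y)&=\frac{R\sin\pi\kappa}{\cosh2\pi Ry+\cos\pi\kappa},\nonumber\\
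J_a\phi(\mu)&=\int_{-\infty}^\infty dy\,\frac{\pi\,\phi(\mu+y)}{2a\cosh^2(\pi y/a)},&J&=J_1J_\rho .
\end{align}
The kernels are positive. Their Fourier transforms are $\sinh\frac{(1-\rho)p}2/\sinh\frac{\rho p}2$ and $\frac{ap}2/\sinh\frac{ap}2$, so $K$ has total mass $\kappa<1$, $J_a$ has mass 1, and
\begin{equation}
K\Delta_\rho=\Delta_{1-\rho},\qquad J_a\Delta_a=a\,\del_s .
\label{inv}
\end{equation}
These identities hold on functions that are holomorphic and polynomially bounded in a strip containing the shifts. This follows by inserting a factor $e^{-\epsilon\mu^2}$, Fourier transforming, and letting $\epsilon\to0$.

The free energy is $\cF=\cF_{c=1}+\log Z$. The unperturbed part is fixed by $\del_\mu^2\cF_{c=1}=-RJ\log\mu$ and
\begin{equation}
\cF_{c=1}=-\tfrac R2\mu^2\log\mu+\tfrac{3R}4\mu^2-\tfrac{R+\rho}{24}\log\mu+o(1),\qquad\mu\to i\infty .
\end{equation}
Let $S$ be the closed sector $0\le\arg\xi\le\pi(1-\kappa)$, including $\xi=0$. The physical couplings form one of its edges.

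Our first result is the following. {\it For every $\xi\in S$, the equation
\begin{equation}
W=\mu+\xi\,KV,\qquad V=e^{K\log W}
\label{main}
\end{equation}
has exactly one holomorphic solution $W:\HH\to\HH$, and iteration from $W=\mu$ converges to it. The free energy satisfies
\begin{align}
\del_\mu^2\cF&=-R\,J\log W,\qquad \del_\mu\del_\xi\cF=-R\,J_\rho V,\label{second}\\
\del_\xi\,\xi\del_\xi\cF&=-W\big(\mu+\tfrac i2(1-\rho)\big)\,V\big(\mu-\tfrac i2\rho\big)\qquad(\im\mu>\tfrac\rho2).\label{todaW}
\end{align}
Furthermore $Z$ has no zeros for $\xi\in S$ and $\im\mu>-\frac12(1+\rho)$.}

Thus the exact susceptibility is the unperturbed one with $\log\mu$ replaced by $\log W$. No integration constants are left over, because \eref{todaW} can be integrated from $\xi=0$.

\subsection{Existence and uniqueness}
\label{exist}

If $W$ maps $\HH$ to $\HH$, then $0<\arg V<\pi\kappa$. This sector is convex, so it also contains $KV$. Multiplication by $\xi\in S$ keeps us in the closed upper half-plane. Hence the right side of \eref{main} again maps $\HH$ to $\HH$, with imaginary part at least $\im\mu$.

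We need some bounds, which are proved in Appendix \ref{appB1}. Put $\sigma=(2-R)/4R$. For any holomorphic $W:\HH\to\HH$, the function $V$ continues across the real axis. For $\im\mu\ge0$ and real $y$ it obeys
\begin{gather}
|V(\mu+y)|\le C(1+|y|)^2|V(\mu)|,\nonumber\\
|V(\mu)|\asymp|KV(\mu)|\asymp|KV(\mu+i\sigma)|\asymp|W(\mu+i\sigma)|^\kappa .
\label{harnack}
\end{gather}
If $W$ solves \eref{main}, then $m=|W(\mu+i\sigma)|$ satisfies $m\le|\mu|+\sigma+C|\xi|m^\kappa$. Therefore
\begin{equation}
|W(\mu+i\sigma)|\le C(1+|\mu|+\Lambda),\qquad \Lambda\equiv|\xi|^{1/(1-\kappa)} .
\label{upper}
\end{equation}

Now restrict to a half-plane $\im\mu>b\ge1$ and write $W=\mu e^u$. The iteration becomes
\begin{equation}
u\;\mapsto\;\log\Big(1+\frac\xi\mu\,K\big(e^{K\log\mu}\,e^{Ku}\big)\Big).
\end{equation}
By \eref{harnack}, $K|e^{K\log\mu}|\le C|\mu|^\kappa$. So there is a constant $c_0$ such that this map is a contraction of the ball $\sup|u|\le1$ whenever
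\begin{equation}
|\xi|<c_0\,b^{1-\kappa}.
\label{disc}
\end{equation}
Here $\xi$ may have any phase, and the fixed point is holomorphic in $\xi$.

Given $\xi\in S$, choose $b$ so that \eref{disc} holds. The iterates map $\HH$ to $\HH$, so they form a normal family, and they converge for $\im\mu>b$. By Vitali's theorem they converge on all of $\HH$, and the limit solves \eref{main} by analytic continuation. Conversely, Eqs.(\ref{harnack}) and (\ref{upper}) place any solution inside the ball once $b$ is large enough. This proves uniqueness.

Uniqueness also implies the reflection property
\begin{equation}
W(-\bar\mu,\,e^{i\pi(1-\kappa)}\bar\xi)=-\overline{W(\mu,\xi)} .
\label{reflect}
\end{equation}

\subsection{Why it computes the condensate}

At each order in $x$, the functions in \eref{defs} other than $h$, and also $\log h$, are holomorphic and polynomially bounded for ${\rm Re}\,s$ large enough. We can therefore apply \eref{inv} order by order. The definitions give $\log v=K\log w$, and \eref{string} gives $w=s+xKv$. With $W=iw$ and $V=i^\kappa v$, this is \eref{main}.

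That equation determines each Taylor coefficient of $W$ from the lower ones. So $iw$ is the Taylor series of the fixed point just constructed. In the same way, Eqs.(\ref{second}) and (\ref{todaW}) hold order by order: they follow from $\log(w/s)=\Delta_1\Delta_\rho\log Z$, from $v=\Delta_\rho f$ and from \eref{toda}.

For $\im\mu>b+1$, the right side of \eref{todaW} is holomorphic in the disc (\ref{disc}). The Taylor series of $\log Z$ therefore converges there, and all three relations hold between functions. For fixed $\xi\in S$ we now continue them in $\mu$. The kernel of $J_a$ is holomorphic for $|\im y|<\frac a2$, so $J\log W$ and $J\log\mu$ extend holomorphically to $\im\mu>-\frac12(1+\rho)$. A zero of $Z$ in this region would produce a double pole in $\del_\mu^2\log Z=-RJ\log(W/\mu)$. Hence there is none.

\section{The genus expansion and its sum}
\label{genus}

For any function of the couplings we write
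\begin{equation}
\phi[N]=\phi(N\mu,\,N^{1-\kappa}\xi),
\end{equation}
so that $1/N$ is the string coupling.

\subsection{Genus by genus}
\label{interior}

First take $\mu\in\HH$, $\xi\in S$ and $N\to+\infty$. The function $W_N=W[N]/N$ solves \eref{main} with the kernel $Nk(Ny)$. It satisfies $\im W_N\ge\im\mu$ and, by \eref{upper}, $|W_N|\le C(1+|\mu|+\Lambda)$. Cauchy's estimates then bound all its $\mu$-derivatives locally, uniformly in $N$. We may thus replace the convolution by its Taylor expansion
\begin{equation}
K=\kappa\Big(1+\frac{1-\kappa}{24R}\,\frac{\del_\mu^2}{N^2}+\dots\Big),
\label{taylor}
\end{equation}
with an error of the order of the first omitted term. In particular every limit point of $W_N$ solves
\begin{equation}
\omega=\mu+\kappa\xi\omega^\kappa ,
\label{state}
\end{equation}
which is the equation of state of Ref.\cite{KKK}.

As a function of $\omega$, the right side of \eref{state} maps $\HH$ into a proper subset of itself. By the Schwarz lemma its fixed point is unique, and the derivative there,
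\begin{equation}
\eta=\kappa^2\xi\omega^{\kappa-1}=\kappa\,(1-\mu/\omega),
\end{equation}
obeys $|\eta|<1$. The implicit function theorem gives $W_N=\omega+O(N^{-2})$. Substituting this into the derivative terms of \eref{taylor}, with Cauchy's estimates for the error, gives the next order, and so on.

Integrating \eref{todaW}, we obtain an asymptotic expansion
\begin{equation}
\cF[N]\sim\sum_{g\ge0}\cF_g[N],\qquad\cF_g[N]=N^{2-2g}\cF_g\quad(g\ge2),
\label{asym}
\end{equation}
uniformly on compact subsets of $\HH\times S$. Only even powers occur, since the right side of \eref{todaW} expands as $-\exp(\Delta_1\Delta_\rho^{-1}\log W)$. The same argument works in a small disc around $\xi=0$, by \eref{disc}. So the Taylor coefficients of $\cF_g$ in $\xi$ give the connected genus $g$ correlators, and $\cF_g$ is the usual genus $g$ free energy.

The first two terms are known \cite{KKK}. In our variables they read
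\begin{align}
\cF_0&=-\frac R2\mu^2\log\omega+\omega^2\Big[\frac{3R}4\Big(1+\frac{\eta^2}{\kappa^3}\Big)-\frac{1+\kappa+\kappa^2}{\kappa^2}\,\eta\Big],\nonumber\\
\cF_1&=-\frac{R+\rho}{24}\log\omega-\frac1{24}\log(1-\eta).
\label{F01}
\end{align}
For $g\ge2$ we show in Appendix \ref{appC} that
\begin{equation}
\cF_g=\frac{P_g(\eta;\kappa)}{\omega^{2g-2}(1-\eta)^{5g-5}},\qquad
P_g(\eta;\kappa)=(-\kappa^2\eta^3)^{g-1}P_g(\eta^{-1};\kappa^{-1}),
\label{Fg}
\end{equation}
where $P_g$ is a polynomial in $\eta$ of degree at most $3g-3$.

For real $\mu,\xi\ge0$, not both zero, we take $\omega$ to be the positive root of \eref{state}. Then $0\le\eta\le\kappa<1$, so all these expressions are regular. The black hole is at $\eta=\kappa$. For $N\in\HH$, rescaling sends $\omega\to N\omega$ and leaves $\eta$ unchanged.

\subsection{The imaginary part}

The argument above does not reach real couplings, which lie on the boundary of $\HH\times S$. To treat them, let $\xi\ge0$ and $\mu$ be real, and define
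\begin{equation}
\theta=\arg W\in[0,\pi],\qquad\Theta=J\theta,\qquad\Omega(\mu,\xi)=R\int_\mu^\infty d\mu'\,(\mu'-\mu)\,\Theta(\mu',\xi).
\end{equation}
Roughly speaking, each application of \eref{main} at positive $\mu$ reduces the phase of $W$ by a factor $\kappa$. In Appendix \ref{appB2} we turn this into the estimate
\begin{equation}
\theta(\mu,\xi)\le\pi\,e^{-\gamma(\mu+\delta\Lambda)}\qquad\hbox{for all real }\mu,
\label{theta}
\end{equation}
where $0<\gamma<1$ and $\delta>0$ depend only on $R$.

On the other hand, for $\mu\le-C(1+\Lambda)$, Eqs.(\ref{harnack}) and (\ref{upper}) give $\xi|KV|<|\mu|$, so that $\theta\ge\frac\pi2$. The kernel of $J$ is $\asymp e^{-2\pi|y|}$. Together these facts imply
\begin{equation}
c\,e^{-C(\mu+\Lambda)}\le\Omega(\mu,\xi)\le C\,e^{-c(\mu+\Lambda)},\qquad\mu,\xi\ge0 .
\label{Omega}
\end{equation}
The upper bound also holds for $\Theta$ and $|\del_\mu\Omega|$. It holds for $|\del_\xi\Omega|$ as well, because \eref{second} gives $\del_\xi\Theta=\del_\mu J_\rho\,\im V$, and $0\le\im V\le|V|\,K\theta$.

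\subsection{Dispersion relation}

We can now state the main result. {\it For real $\mu,\xi\ge0$, not both zero, and all $N\in\HH$,}
\begin{equation}
\cF[N]=\cF_0[N]+\cF_1[N]+\frac2\pi\int_0^\infty dy\;\frac{y\,\Omega[y]}{N^2-y^2}\,.
\label{disp}
\end{equation}

To prove it, assume first that $\mu>0$. As $N$ ranges over $\HH$, the point $(N\mu,N^{1-\kappa}\xi)$ stays in $\HH\times S$. Hence
\begin{equation}
\psi(N)=(J\log W)[N]-\log N
\end{equation}
is holomorphic in $\HH$, with $|\im\psi|\le\pi$. The boundary value of $\im\psi$ at $N=y>0$ is $\Theta[y]$. By \eref{reflect}, its value at $N=-y$ is $-\Theta[y]$. A bounded harmonic function is the Poisson integral of its boundary values, so
\begin{equation}
\psi(N)=\psi_\infty-\frac2\pi\int_0^\infty dy\;\frac{y\,\Theta[y]}{N^2-y^2}
\end{equation}
for some constant $\psi_\infty$. Letting $N\to i\infty$ and comparing with \eref{asym}, we find $\psi_\infty=\log\omega$ and $\del_\mu^2\cF_1=\frac{2R}\pi\int_0^\infty dy\,y\,\Theta[y]$. Then \eref{second} gives
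\begin{equation}
\del_\mu^2\big(\cF[N]-\cF_0[N]-\cF_1[N]\big)=\frac{2R}\pi\int_0^\infty dy\;\frac{y^3\,\Theta[y]}{N^2-y^2}.
\end{equation}

Since $\del_\mu^2(\Omega[y])=Ry^2\Theta[y]$, the two sides of \eref{disp} differ by a linear function of $\mu$. Now send $\mu\to\infty$ at fixed $N$ and $\xi$. The integral in \eref{disp} tends to zero by \eref{Omega}. So does $\cF[N]-\cF_0[N]-\cF_1[N]$, because \eref{asym} is uniform near $\xi=0$. The linear function therefore vanishes. Finally, both sides of \eref{disp} are continuous as $\mu\to0$ with $\xi>0$, since $Z$ has no zeros. This completes the proof.

Let us draw three consequences. First, letting $N\to1+i0$ gives
\begin{equation}
\im\cF(\mu,\xi)=-\Omega(\mu,\xi)<0 .
\end{equation}

Second, expanding the denominator and comparing with \eref{asym} gives
\begin{equation}
\cF_g=\frac2\pi\int_0^\infty dy\;y^{2g-3}\,\Omega[y],\qquad g\ge2,
\label{moments}
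\end{equation}
where the case $\mu=0$ again follows by continuity. By \eref{Omega},
\begin{equation}
\frac{c\,(2g-3)!}{[C(\mu+\Lambda)]^{2g-2}}\;\le\;\cF_g\;\le\;\frac{C\,(2g-3)!}{[c(\mu+\Lambda)]^{2g-2}} .
\label{growth}
\end{equation}
The remainder after genus $\ell\ge1$ is exactly
\begin{equation}
\frac2\pi\,N^{2-2\ell}\int_0^\infty dy\;\frac{y^{2\ell-1}\,\Omega[y]}{N^2-y^2}.
\end{equation}
The range $y<|N|/2$ contributes $O(|N|^{-2\ell})$. The rest is exponentially small, even when $N$ approaches the real axis, because both $\Omega[y]$ and its derivative decay exponentially. So the genus expansion is asymptotic to the exact free energy at physical couplings too.

Third, for $N=iM$ with ${\rm Re}\,M>0$, the integral in \eref{disp} equals $\int_0^\infty dt\,e^{-Mt}{\cal B}(t)$, where
\begin{equation}
{\cal B}(t)=-\frac2\pi\int_0^\infty dy\;\Omega[y]\sin yt=\sum_{g\ge2}(-1)^{g-1}\cF_g\,\frac{t^{2g-3}}{(2g-3)!}.
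\end{equation}
The series, which converges for small $t$, is the Borel transform of the genus expansion. The integral continues it to a bounded holomorphic function in a strip around the real axis. Thus $\cF[N]$ equals the Borel sum of the genus expansion for every $N\in\HH$, and equals its lateral Borel sum at real couplings. No further instanton terms have to be added.

\section{Applications}
\label{appl}

\subsection{The black hole point}

At $\mu=0$ we have $\eta=\kappa$ and $\omega=(\kappa\xi)^{1/(2-R)}$. Using the genus two result of Appendix \ref{appC}, we find that the convergent series (\ref{Z}) behaves for $\xi\to+\infty$ as
\begin{align}
\cF_{c=1}(0)+\log Z={}&-\frac{(2-R)^2}{4(R-1)}\,\omega^2-\frac{R+R^{-1}}{24}\log\omega-\frac1{24}\log(2-R)\nonumber\\
&+\frac{6R^4+R^3-2R^2+2R-1}{1440\,R^2(2-R)^2}\;\frac1{\omega^2}+O(\omega^{-4}).
\label{BH}
\end{align}
All later coefficients are positive and obey \eref{growth}. The sphere and torus terms were found in Ref.\cite{KKK} by continuing each genus separately to $\mu=0$. We now know that this continuation describes the exact sum, constant term included.

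The saddle point analysis of Ref.\cite{BP} found a transition at large fugacity to a phase with a different scaling of the free energy. For the sum (\ref{Z}), with the phases of its terms retained, there is no such transition at any $\mu,\xi\ge0$.

\medskip
\noindent{\it Example: $R=\frac32$}
\medskip

Here $\omega=\xi^2/4$, and the right side of \eref{BH} is
\begin{equation}
-\frac{\xi^4}{128}-\frac{13}{72}\log\frac\xi2+\frac{\log2}{24}+\frac{50}{81\,\xi^4}+O(\xi^{-8}).
\label{BH32}
\end{equation}
The power terms can be checked independently. At this radius $w(s)=v(s+\frac16)v(s-\frac16)$, and \eref{string} reduces to an equation of discrete Painlev\'e I type,
\begin{equation}
v(s)\big[v(s+\tfrac13)+v(s-\tfrac13)-x\big]=2s .
\end{equation}
Solving it at large $x$ with coefficients polynomial in $s$ gives
\begin{equation}
v=\frac x2+\frac{2s}x-\frac{8s^2-\frac89}{x^3}+\frac{64s^3-\frac{224}9s}{x^5}-\frac{640s^4-\frac{1664}3s^2+\frac{4352}{81}}{x^7}+\dots
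\end{equation}
At $s=0$ the Toda equation then reads
\begin{equation}
\del_xx\del_x\log Z=v(\tfrac13)\,v(0)\,v(-\tfrac13)=\frac{x^3}8-\frac{800}{81\,x^5}+\dots
\end{equation}
Since $x^4=-\xi^4$, this agrees with \eref{BH32}.

\subsection{Connected correlators}

Ref.\cite{MM} also asked for a useful expression for the connected $2n$-point functions. At fixed genus it follows from \eref{Fg}. Lagrange inversion of $\kappa^2\xi\mu^{\kappa-1}=\eta(1-\eta/\kappa)^{\kappa-1}$ gives, for $g\ge2$,
\begin{align}
\langle(\cT_{-R}\cT_R)^n\rangle^{\rm conn}_g={}&n!^2\,(-\kappa^2R^R)^n\,\mu^{2-2g-n(2-R)}\nonumber\\
&\times[\eta^n]\;\frac{P_g(\eta;\kappa)\,(1-\eta/\kappa)^{n(2-R)+2g-3}}{(1-\eta)^{5g-6}},
\label{conn}
\end{align}
where $[\eta^n]$ extracts a Taylor coefficient. By the symmetry in \eref{Fg}, the correlators with $0\le n\le\frac32(g-1)$, as functions of $R$, determine all the others at genus $g$. With \eref{P2} below, \eref{conn} is explicit at genus two for every $n$.

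\section{Conclusions}
\label{concl}

We have summed the winding correlators of the $c=1$ string for $1<R<2$ and followed the sum to the black hole point. The key results are the integral equation (\ref{main}) and the dispersion relation (\ref{disp}), together with their consequences (\ref{growth}) and (\ref{BH}). Statements about the coefficients $\cF_g$ do not depend on how the theory is completed nonperturbatively. Statements about $\cF$ itself refer to the completion (\ref{Z}), which we have shown to be the one selected by Borel summation.

Some questions remain. The constants in \eref{Omega} are not sharp. We expect the true decay rate to be an instanton action of the type found in Refs.\cite{AKKu,AMS}, but have not proved this. We have also assumed T-duality. A derivation of \eref{main} from the nonsinglet sectors of matrix quantum mechanics would test it at all couplings.

\appendix
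\section{Derivation of the string equations}
\label{appA}

We use the dressing method \cite{UT}, as in Ref.\cite{Kostov}. Let $E=e^{\del_s}$ and $x=t\bar t$. As a formal series in $t,\bar t$, the operator $U=e^{tE}G(s)e^{\bar tE^{-1}}$ has a unique factorisation
\begin{equation}
U=A^{-1}B,\qquad A=1+a(s)E^{-1}+O(E^{-2}),\qquad B=h(s)+O(E).
\end{equation}

To identify $a$ and $h$, regard $U$ as a matrix on the sites $s+l$ with $l\ge-M$:
\begin{equation}
U_{ij}=\sum_{l\ge i,j}\frac{t^{l-i}}{(l-i)!}\,G(s+l)\,\frac{\bar t^{\,l-j}}{(l-j)!}.
\end{equation}
To any fixed order in $t,\bar t$, the factors near $l=0$ are independent of $M$ when $M$ is large. Let $D_n$ be the minor with $-M\le i,j<n$. To that order, the Cauchy--Binet formula gives $D_n=Z(s+n-\frac12)\prod_{l=-M}^{n-1}G(s+l)$. Hence $h=D_1/D_0$ is the function in \eref{defs}. We also have $\del_tU_{ij}=U_{i+1,j}$ and $\del_{\bar t}U_{ij}=U_{i,j+1}$. Cramer's rule then gives
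\begin{equation}
a(s)=-\del_t\log D_0=-\bar t\,f(s-\tfrac12),
\end{equation}
and the Jacobi identity $\del_t\del_{\bar t}\log D_0=D_1D_{-1}/D_0^2$ gives \eref{toda}.

Next, $G(s+\rho)=(s+\frac\rho2)G(s)$ implies
\begin{equation}
E^\rho U=U\,(s+\tfrac\rho2+\bar tE^{-1})E^\rho=(s+\tfrac\rho2+tE)\,UE^\rho .
\end{equation}
Inserting $U=A^{-1}B$, we get
\begin{align}
AE^\rho A^{-1}&=B\,(s+\tfrac\rho2+\bar tE^{-1})E^\rho B^{-1},\nonumber\\
BE^{-\rho}B^{-1}&=AE^{-\rho}(s+\tfrac\rho2+tE)A^{-1}.
\end{align}
The coefficient of $E^{\rho-1}$ in the first line and of $E^{-\rho}$ in the second give
\begin{align}
a(s)-a(s+\rho)&=\bar t\,\frac{h(s)}{h(s+\rho-1)},\nonumber\\
\frac{h(s)}{h(s-\rho)}&=s-\tfrac\rho2+t\,\big[a(s)-a(s+1-\rho)\big].
\end{align}
These are the two equations (\ref{string}), evaluated at $s-\frac{1-\rho}2$ and $s-\frac\rho2$ respectively.

\section{Estimates for the integral equation}

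\subsection{The modulus}
\label{appB1}

For $W:\HH\to\HH$, the Schwarz--Pick lemma gives $|\del_\mu\log W|\le1/\im\mu$. Take $\im z\ge\sigma$ and real $y$. Integrating along a path that goes up by $|y|$, across and down again, we find
\begin{equation}
|\log W(z+y)-\log W(z)|\le1+2\log(1+|y|/\sigma).
\label{SP}
\end{equation}
Similarly $|\log W(z+i\sigma)-\log W(z)|\le\log2$.

The kernel $k$ is holomorphic for $|\im y|<2\sigma$, so we may shift the contour:
\begin{equation}
\log V(\mu)=\int dy\,k(y+i\sigma)\log W(\mu+y+i\sigma).
\end{equation}
This continues $V$ to $\im\mu>-\sigma$. Together with \eref{SP}, it shows that for $\im\mu\ge0$
\begin{equation}
|\log V(\mu)-\kappa\log W(\mu+i\sigma)|\le C .
\end{equation}
The first line of \eref{harnack} follows, and so does $|V(\mu+i\sigma)|\asymp|V(\mu)|$. Using that line in both directions gives $K|V|\asymp|V|$. Finally, $0\le\arg V\le\pi\kappa$ implies $|KV|\ge\cos(\pi\kappa/2)\,K|V|$. This proves \eref{harnack}.

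\subsection{The phase}
\label{appB2}

Here we prove \eref{theta}. It is obvious for $\xi=0$, so let $\xi>0$. By \eref{main}, $W$ continues across the real axis along with $V$. On the axis, put $\alpha=\arg V=K\theta$ and $\beta=\arg KV$. Both lie in $[0,\pi\kappa]$.

We first bound $\xi|KV|$ from below near $\mu=0$. Let $m=|W(\mu+i\sigma)|\ge\sigma$. Eqs.(\ref{main}) and (\ref{harnack}) give $c_1\xi m^\kappa\le2m+|\mu|$ for a constant $c_1$. In terms of $z=m/\Lambda$, this reads
\begin{equation}
c_1z^\kappa-2z\le|\mu|/\Lambda .
\end{equation}
The left side is positive for $0<z<z_0=(c_1/2)^{1/(1-\kappa)}$. So $z\ge z_0$ at $\mu=0$, and by continuity $z$ cannot fall to $z_0/2$ while $|\mu|/\Lambda$ is small. Hence $\xi|KV|\ge c\Lambda$ there. We can therefore choose $\delta>0$ so that
\begin{equation}
\epsilon\equiv\frac{|\mu|}{\xi|KV|}\le1-\sqrt\kappa\qquad\hbox{for }-\delta\Lambda\le\mu\le0 .
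\end{equation}
On this interval $W=\xi KV\,(1-\epsilon e^{-i\beta})$, which gives $\theta\le\beta/(1-\epsilon)$. For $\mu\ge0$ we simply have $\theta\le\beta$. Thus $\theta\le\beta/\sqrt\kappa$ for all $\mu\ge-\delta\Lambda$.

Next we write $\beta$ as an average of $\alpha$. By its definition,
\begin{equation}
\int dy\,k(y)\,|V(\mu+y)|\,\sin\big(\alpha(\mu+y)-\beta(\mu)\big)=0 .
\end{equation}
So $\beta(\mu)=\int dy\,p_\mu(y)\,\alpha(\mu+y)$, where $p_\mu$ is the probability density proportional to $k\,|V|\,\sin(\alpha-\beta)/(\alpha-\beta)$. The last factor is $\asymp1$, because $|\alpha-\beta|\le\pi\kappa<\pi$. By \eref{harnack}, $p_\mu(y)\le C(1+|y|)^2k(y)$. Substituting $\alpha=K\theta$, we obtain
\begin{equation}
\theta(\mu)\le\sqrt\kappa\int dy\,q_\mu(y)\,\theta(\mu+y),\qquad\mu\ge-\delta\Lambda .
\label{sub}
\end{equation}
Here $q_\mu=p_\mu*k/\kappa$ is a probability density with $\int q_\mu e^{|y|}\le C_1$, uniformly in $\mu$ and $\xi$.

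Choose $0<\gamma<1$ with $C_1^\gamma\le\kappa^{-1/2}$. Jensen's inequality gives $\int q_\mu e^{\gamma|y|}\le\kappa^{-1/2}$. We claim that for all real $\mu$ and all $n\ge0$,
\begin{equation}
\theta(\mu)\le\pi e^{-\gamma(\mu+\delta\Lambda)}+\pi\kappa^{n/2}.
\end{equation}
Since $\theta\le\pi$, this is true for $n=0$, and also for every $n$ when $\mu<-\delta\Lambda$. For $\mu\ge-\delta\Lambda$, \eref{sub} takes us from $n$ to $n+1$. Letting $n\to\infty$ proves \eref{theta}.

\section{Rational form of $\cF_g$ and the genus two term}
\label{appC}

Write $\log W\sim\sum_gu_g$ with $u_0=\log\omega$. At fixed $\xi$,
\begin{equation}
\del_\mu=\frac1{\omega(1-\eta)}\big(\omega\del_\omega-(1-\kappa)\,\eta\del_\eta\big).
\end{equation}
The recursion of Section \ref{interior} expresses $(1-\eta)u_g$ as a sum of products $\prod_i\del_\mu^{j_i}u_{g_i}$, with coefficients polynomial in $\eta$ and rational in $\kappa$. In each product $g_i<g$, $\sum_i(2g_i+j_i)=2g$, and $j_i\ge1$ if $g_i=0$. For example,
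\begin{equation}
u_1=\frac{(1-\kappa)\,\eta\,(\kappa\eta+\kappa-2)}{24R\,\omega^2(1-\eta)^4},
\end{equation}
which agrees with \eref{F01}.

By induction, $\omega^{2g}u_g$ is rational in $\eta$, and its only finite pole is at $\eta=1$, of order at most $5g-1$. Indeed each product has a pole of order at most $\sum_i(5g_i-1+2j_i)$. This is at most $5g-2$, since there are either two or more factors, or one factor with $j\ge2$.

By Eqs.(\ref{second}) and (\ref{todaW}), each of $\del_\mu^2\cF_g$, $\xi\del_\xi\del_\mu\cF_g$ and $(\xi\del_\xi)^2\cF_g$ is a power of $\omega$ times a rational function with finite poles only at $\eta=1$. For $g\ge2$, two applications of the Euler operator $\mu\del_\mu+(1-\kappa)\xi\del_\xi$ express $\cF_g$ through these three quantities, so it has the same form. Now $\del_\mu^2$ raises the order of a pole by exactly four, and $\del_\mu^2\cF_g$ has a pole of order at most $5g-1$. This gives the first formula in \eref{Fg}.

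For the second formula, note that the recursion makes sense for generic $\kappa$. The replacement $\rho\to1-\rho$ sends $\kappa\to1/\kappa$ and $K\to K^{-1}$. (On the sphere it relates the two ends of the flow studied in Ref.\cite{Kostov7}.) Applying $K^{-1}$ to \eref{main} shows that $W'=-\kappa\xi V$ solves the transformed equation, with the same $\mu$ and with
\begin{equation}
\xi'=-\kappa(-\kappa\xi)^{-1/\kappa},\qquad\omega'=-\omega\eta/\kappa,\qquad\eta'=1/\eta .
\end{equation}
The quantity $RJ\log W=\del_s^2(\Delta_1\Delta_\rho)^{-1}\log W$ changes only by a constant. So $\cF_g$ changes by a homogeneous function linear in $\mu$, that is, by a combination of $\Lambda^{2-2g}$ and $\mu\Lambda^{1-2g}$. Since $\Lambda\propto\omega\eta^{1/(1-\kappa)}$, for irrational $\kappa$ such a combination is rational in $\eta$ only if it vanishes. Thus $\cF_g$ is invariant for irrational $\kappa$, and by continuity for all $\kappa$. This is the symmetry in \eref{Fg}, and it implies the bound on the degree.

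At genus two, write $P_2=(p_0+p_1\eta+p_2\eta^2+p_3\eta^3)/(5760R^3)$. The unperturbed free energy, together with Stirling's series for the one-box term of \eref{Z}, gives
\begin{align}
5760R^3\mu^2\cF_2={}&7R^4+10R^2+7\nonumber\\
&-(R^2-1)(R-2)(R-3)(5R+7)\,\xi\mu^{R-2}+O(\xi^2).
\end{align}
By \eref{Fg}, the left side is $p_0+\kappa^2\big(p_1+(5-2/\kappa)p_0\big)\xi\mu^{R-2}+O(\xi^2)$. This fixes $p_0$ and $p_1$. The symmetry reads $p_{3-j}(\kappa)=-\kappa^5p_j(1/\kappa)$ and fixes the rest:
\begin{align}
p_0&=24+48\kappa+52\kappa^2+28\kappa^3+7\kappa^4,\nonumber\\
p_1&=4-104\kappa-211\kappa^2-131\kappa^3-35\kappa^4,\nonumber\\
p_2&=35\kappa+131\kappa^2+211\kappa^3+104\kappa^4-4\kappa^5,\nonumber\\
p_3&=-7\kappa-28\kappa^2-52\kappa^3-48\kappa^4-24\kappa^5 .
\label{P2}
\end{align}
At the black hole point,
\begin{equation}
\sum_jp_j\kappa^j=4R(1-\kappa)^3\,(6+25\kappa+37\kappa^2+25\kappa^3+6\kappa^4),
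\end{equation}
which leads to \eref{BH}.

As a check, consider the singularity at $\eta=1$, which should describe pure gravity \cite{HK}. There $\sum_jp_j=28R^2(1-\kappa)^3$, while the singular part of $\cF_0$ is $-R\omega^2(1-\eta)^5/[15(1-\kappa)^3]$. The product of this singular part with $\cF_2$ tends to $-7/21600$ for every $R$. This is the value given by the Painlev\'e I free energy $-\frac4{15}t^{5/2}-\frac1{48}\log t+\frac7{5760}t^{-5/2}+\dots$

\begin{thebibliography}{99}
\bibitem{Klebanov} I.~R.~Klebanov, ``String theory in two dimensions,'' hep-th/9108019.
\bibitem{KKK} V.~Kazakov, I.~Kostov and D.~Kutasov, ``A matrix model for the two dimensional black hole,'' hep-th/0101011.
\bibitem{MM} A.~Mukherjee and S.~Mukhi, ``Noncritical string correlators, finite-$N$ matrix models and the vortex condensate,'' hep-th/0602119.
\bibitem{Moore} G.~Moore, ``Gravitational phase transitions and the sine-Gordon model,'' hep-th/9203061.
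\bibitem{DMP} R.~Dijkgraaf, G.~Moore and R.~Plesser, ``The partition function of 2d string theory,'' hep-th/9208031.
\bibitem{Kostov} I.~Kostov, ``String equation for string theory on a circle,'' hep-th/0107247; ``Integrable flows in $c=1$ string theory,'' hep-th/0208034.
\bibitem{AKK} S.~Alexandrov, V.~Kazakov and I.~Kostov, ``Time-dependent backgrounds of 2D string theory,'' hep-th/0205079.
\bibitem{AKKu} S.~Alexandrov, V.~Kazakov and D.~Kutasov, ``Non-perturbative effects in matrix models and D-branes,'' hep-th/0306177.
\bibitem{AMS} S.~Alexandrov, R.~Mahajan and A.~Sen, ``Instantons in sine-Liouville theory,'' arXiv:2311.04969.
\bibitem{Kostov7} I.~Kostov, ``Sine-Liouville gravity as a vertex model on planar graphs,'' arXiv:2512.18916; M.~da Silva Junca, I.~Kostov and A.~Alves Lima, ``Exact solution of the seven-vertex model on a dynamical lattice,'' arXiv:2606.22651.
\bibitem{OS} A.~Yu.~Orlov and D.~M.~Scherbin, ``Hypergeometric solutions of soliton equations,'' Theor.\ Math.\ Phys.\ {\bf 128} (2001) 906.
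\bibitem{ACEH} A.~Alexandrov, G.~Chapuy, B.~Eynard and J.~Harnad, ``Weighted Hurwitz numbers and topological recursion,'' arXiv:1806.09738.
\bibitem{BP} P.~Betzios and O.~Papadoulaki, ``Microstates of a 2d black hole in string theory,'' arXiv:2210.11484.
\bibitem{AFRS} A.~Ahmadain, A.~Frenkel, K.~Ray and R.~M.~Soni, ``Boundary description of microstates of the two-dimensional black hole,'' arXiv:2210.11493.
\bibitem{Shenker} S.~H.~Shenker, ``The strength of nonperturbative effects in string theory,'' in {\it Random Surfaces and Quantum Gravity}, Carg\`ese 1990.
\bibitem{Zam} Al.~B.~Zamolodchikov, ``On the thermodynamic Bethe ansatz equations for reflectionless ADE scattering theories,'' Phys.\ Lett.\ B {\bf 253} (1991) 391.
\bibitem{LMSW} J.~J.~Loeffel, A.~Martin, B.~Simon and A.~S.~Wightman, ``Pad\'e approximants and the anharmonic oscillator,'' Phys.\ Lett.\ B {\bf 30} (1969) 656.
\bibitem{BW} C.~M.~Bender and T.~T.~Wu, ``Anharmonic oscillator II: a study of perturbation theory in large order,'' Phys.\ Rev.\ D {\bf 7} (1973) 1620.
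\bibitem{UT} K.~Ueno and K.~Takasaki, ``Toda lattice hierarchy,'' Adv.\ Stud.\ Pure Math.\ {\bf 4} (1984) 1.
\bibitem{HK} E.~Hsu and D.~Kutasov, ``The gravitational sine-Gordon model,'' hep-th/9212023.
\end{thebibliography}

\end{document}
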